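\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Nm}{Norm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\title{The Glasner exponent of a polynomial matrix is quadratic in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bulinski and Fish characterized the matrices $A(x)\in M_{d\times d}(\bZ[x])$ for which every sufficiently large $Y\subset\bT^d$ has an $\epsilon$-dense image $A(n)Y$. Their bound on the required size of $Y$, and its improvement by Shparlinski, are powers of $1/\epsilon$ with exponent of order $d^2\deg A$. We remove the dependence on the degree and find the true order of the exponent: for every such matrix it lies between $d(d+1)$ and $100d^2$. The same upper bound follows for all subgroups of $\operatorname{SL}_d(\bZ)$, $d>1$, that are generated by unipotents and irreducible over $\bQ$. For this class of groups too, the order $d^2$ is best possible.
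\end{abstract}

\maketitle

\section{Introduction}

Every infinite subset of $\bT=\bR/\bZ$ has an $\epsilon$-dense integer dilate, by a theorem of Glasner \cite{Glasner}. Berend and Peres \cite{BP} showed that large finite sets already have this property, and that at least $c\epsilon^{-2}$ points are needed. Alon and Peres \cite{AP} proved that $\epsilon^{-2-\delta}$ points suffice, and that $\epsilon^{-2D-\delta}$ points suffice if the dilation has to be a value of a given integer polynomial of degree $D\geq1$. Kelly and L\^e \cite{KL} carried the problem to polynomial matrices acting on $\bT^d$. We give $\bT^d$ the $\ell^\infty$ metric and use the following terminology.

\begin{mydef}
Let $\cS\subset M_{d\times d}(\bZ)$ and $0<\epsilon<1/2$. A set $Y\subset\bT^d$ is \textit{$\epsilon$-bad} for $\cS$ if there is no $\gamma\in\cS$ such that $\gamma Y$ is $\epsilon$-dense. Let $k_\cS(\epsilon)$ be the supremum of the cardinalities of the $\epsilon$-bad sets. We call $\cS$ \textit{Glasner} if, for every $\epsilon$, all $\epsilon$-bad sets are finite. When $\cS=\{A(n)\mid n\in\bZ\}$ for a polynomial matrix $A(x)$, we write $k_A(\epsilon)$.
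\end{mydef}

For $A(x)\in M_{d\times d}(\bZ[x])$, let $D$ be the largest degree of an entry and let $H$ be the largest absolute value of a coefficient of $A(x)-A(0)$.

\begin{thm}[Bulinski--Fish \cite{BF}]
The set $\{A(n)\mid n\in\bZ\}$ is Glasner if and only if
\begin{equation}\label{HF}
v\cdot(A(x)-A(0))w\neq0\quad\text{for all }v,w\in\bZ^d\setminus\{0\}.
\end{equation}
In that case $k_A(\epsilon)\ll_{d,D,\delta}H^{d(d+1)}\epsilon^{-d(d+1)(2D+1)-\delta}$ for all $\delta>0$.
\end{thm}

In the language of \cite{BF}, condition \eqref{HF} says that the orbits of non-zero integer vectors are \textit{hyperplane-fleeing}. Shparlinski \cite{Shp} observed that Hua's bound for exponential sums is sharp only for a sparse set of moduli, and used this to prove
\begin{equation}\label{Shp}
k_A(\epsilon)\ll_{d,D,\delta}H^{(3d+1)/2+\delta}\epsilon^{-d(2d+1)D-(7d+1)/2-\delta}.
\end{equation}
This appears to be the best previous bound for $d>1$. Related results along primes and on rigidity are in \cite{Raj} and \cite{FS}. Since \eqref{HF} forces $D\geq d$, the exponent in \eqref{Shp} always exceeds $2d^3$, and in each dimension it is unbounded as $A(x)$ varies. Our main result determines the correct exponent up to an absolute constant factor, for every matrix.

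\begin{thm}\label{thm: main}
There are constants $c_d,C_{d,D}>0$ such that, for every $A(x)\in M_{d\times d}(\bZ[x])$ satisfying \eqref{HF} and every $0<\epsilon<1/2$,
$$c_d\,\epsilon^{-d(d+1)}\ \leq\ k_A(\epsilon)\ \leq\ C_{d,D}\,(H/\epsilon)^{100d^2}.$$
\end{thm}

The number $100$ has not been optimized, and for small $D$ one can do better. Part (1) of the next theorem improves both exponents in \eqref{Shp} for all $d>1$ and all $D$. Part (2) improves the exponent $2D$ of Alon and Peres for all $D\geq3$.

\begin{thm}\label{thm: small}
Let $A(x)$ satisfy \eqref{HF}, put $P=dD-d(d-1)/2$, and let $\delta>0$.
\begin{enumerate}
\item We have $k_A(\epsilon)\ll_{d,D,\delta}H^{d+\delta}\epsilon^{-2d\max(P,2d)-5d-\delta}$.
\item If $d=1$, then $k_A(\epsilon)\ll_{A,\delta}\epsilon^{-4-\delta}$.
\end{enumerate}
\end{thm}

Independence of the degree matters most in the application to groups, where the polynomials that arise have very large degree. Bulinski and Fish \cite{BF} proved that $k_\Gamma(\epsilon)\ll\epsilon^{-C_\Gamma}$ if $d>1$ and $\Gamma\leq\operatorname{SL}_d(\bZ)$ is generated by finitely many unipotents and irreducible on $\bR^d$. They later extended this to irreducible groups with connected Zariski closure \cite{BF2}. In both results the exponent depends on the group. For unipotently generated groups we obtain an exponent depending only on $d$.

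\begin{thm}\label{thm: groups}
Let $d>1$ and let $\Gamma\leq\operatorname{SL}_d(\bZ)$ be generated by unipotent elements. Then $\Gamma$ is Glasner if and only if it is irreducible on $\bQ^d$, and in that case $k_\Gamma(\epsilon)\ll_\Gamma\epsilon^{-100d^2}$. For every $d>1$ there is such an irreducible group with $k_\Gamma(\epsilon)\gg_d\epsilon^{-d(d+1)/3}$.
\end{thm}

Thus an exponent linear in $d$, such as Dong's $4d+\delta$ for $\operatorname{SL}_d(\bZ)$ \cite{Dong}, is impossible for this class as a whole. We do not determine the exact exponent in Theorem~\ref{thm: main}, and we leave the following open even for $d=1$.

\begin{question}
Does \eqref{HF} imply that $k_A(\epsilon)=\epsilon^{-d(d+1)+o(1)}$ as $\epsilon\to0$?
\end{question}

The proof of the upper bound begins with the second moment method of \cite{AP}. As in \cite{KL}, we use it to find structure in a bad set. For each arithmetic progression of values of $n$, it shows that the set is covered by few cosets of certain finite subgroups of $\bT^d$. These subgroups may be very large, and this is where the degree enters. We therefore intersect subgroups coming from $O(d)$ different progressions. The order of an intersection divides a determinant formed from derivatives of $A$. To control this determinant, we centre the progressions $p$-adically at small algebraic integers of degree $d$. Two classical tools then apply: the non-archimedean three circles inequality and Liouville's inequality.

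\section{Hyperplane-fleeing orbits give a quadratic exponent}

This section contains the proof of Theorem~\ref{thm: main}, beginning with the lower bound.

\subsection{Large bad sets}

As in \cite{BP}, the examples consist of rational points with small denominators.

\begin{lemma}\label{lem: lower}
Let $t\geq1$. Suppose that $|\cS y|\leq q^t$ whenever $y\in\bT^d$ has order $q$. Then $k_\cS(\epsilon)\gg_d\epsilon^{-d(d+1)/t}$.
\end{lemma}

\begin{proof}
Let $Q=\lfloor\frac12(2\epsilon)^{-d/t}\rfloor$. Singletons are bad, so we may assume $Q\geq1$. At least $q^{d-1}\varphi(q)$ points have order $q$, so the set $Z$ of points of order at most $Q$ has $|Z|\gg_dQ^{d+1}$. For $y\in Z$, a closed $\epsilon$-ball with uniformly random centre meets $\cS y$ with probability at most $Q^t(2\epsilon)^d\leq1/2$. Hence a single ball misses $\cS y$ for at least half of the $y\in Z$. These points form an $\epsilon$-bad set.
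\end{proof}

If $y$ has order $q$ then $A(n)y$ depends only on $n$ modulo $q$. So the case $t=1$ gives the lower bound in Theorem~\ref{thm: main}.

\subsection{Covering a bad set by cosets}

Fix $\epsilon$ and a matrix $A(x)$ satisfying \eqref{HF}. From now on \textit{bad} means $\epsilon$-bad for the values of $A$. Subsets and translates of bad sets are bad, so it is enough to consider finite ones. Put
$$M=\lceil d/\epsilon\rceil,\qquad B=\{m\in\bZ^d\mid0<\|m\|_\infty\leq M\},\qquad N=|B|,\qquad L=(HM)^d.$$
Constants implied by $\ll$ may depend on $d$ and $D$, so $N\ll L$. We write $U\lesssim V$ if $U\ll_\delta L^\delta V$ for every $\delta>0$. We let $\omega(q)$ be the number of primes dividing $q$ and $\rad q$ their product, and we use freely that $C^{\omega(q)}\ll_{C,\delta}q^\delta$. Finally, $e(t)=\exp(2\pi it)$.

An inequality of Barton, Montgomery and Vaaler (\cite[Corollary 2]{BMV}, in the form of \cite[Lemma 1]{KL}) states that if $\xi_1,\dots,\xi_k\in\bT^d$ all have distance at least $\epsilon$ from $0$, then $k/3\leq\sum_{m\in B}|\sum_ie(m\cdot\xi_i)|$. After a translation and Cauchy--Schwarz, it shows that a finite bad set $Y$ satisfies
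\begin{equation}\label{moment}
|Y|^2\leq9N\sum_{m\in B}\ \sum_{y,y'\in Y}e\big(m\cdot A(n)(y-y')\big)\qquad\text{for every }n\in\bZ.
\end{equation}

For a polynomial $f$ with coefficients in $\bT$, let $\mu(f)=\lim_{R\to\infty}\frac1R\sum_{t=1}^Re(f(t))$.

\begin{mydef}
The polynomial $f$ is \textit{flat} on the class $u+r\bZ$ if all non-constant coefficients of $f(u+rt)$, as a polynomial in $t$, vanish in $\bT$.
\end{mydef}

This does not depend on the representative $u$, and it passes to subclasses. The next lemma is an inverse form of the classical estimates for complete sums in terms of the $p$-adic roots of $f'$; compare \cite{LV,Wright}. Its exponent does not involve the degree.

\begin{lemma}\label{lem: inverse}
Let $f$ have coefficients in $\bT$ and degree at most $D$, and suppose $\mu(f)\neq0$. Then there are integers $g,r\geq1$ and $0\leq u<r$ such that $gf$ is flat on $u+r\bZ$ and
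$$|\mu(f)|\leq D^{3\omega(gr)}(gr^2)^{-1/2}.$$
\end{lemma}

\begin{proof}
We may drop the constant term. By Weyl's theorem the other coefficients are rational, so $f=\sum_pf_p$, where the coefficients of $f_p$ have $p$-power order. By the Chinese remainder theorem $\mu(f)=\prod_p\mu(f_p)$, and it suffices to treat each non-zero $f_p$, with $g$ and $r$ powers of $p$. So suppose $f=f_p\neq0$ and lift it to a polynomial in $\bZ[1/p][x]$ of degree at most $D$. Viewing $\bQ_p/\bZ_p$ inside $\bT$, we have $\mu(f)=\int_{\bZ_p}e(f(x))\,dx$.

Let $j$ be minimal such that $f$ is flat on some class modulo $p^j$. Then $j\geq1$, and we put $i=j-1$. Let $c=1$ if $p\leq D$ and $c=0$ otherwise. Call a class $u+p^i\bZ_p$ \textit{regular} if $|u-z|_p>p^{c-i}$ for all roots $z\in\overline{\bQ}_p$ of $f'$. At most $Dp^c$ classes are not regular. On a regular class, integrating $f'(u+p^it)=f'(u)\prod_z(1+p^it/(u-z))$ gives
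$$f(u+p^it)-f(u)=\beta\Big(t+\sum_{l=2}^D\eta_lt^l\Big),\qquad\beta=p^if'(u),\qquad|l\eta_l|_p<p^{-c(l-1)}\leq|l|_p.$$
So all $\eta_l$ lie in $p\bZ_p$, and the polynomial in brackets is a measure-preserving bijection of $\bZ_p$. By the minimality of $j$ we have $\beta\notin\bZ_p$. Hence regular classes contribute nothing to $\mu(f)$.

If $p\leq D$, it follows that $|\mu(f)|\leq Dp^{1-i}\leq D^3p^{-j}$, and we take $(g,r)=(1,p^j)$.

Let $p>D$. On each of the at most $D$ remaining classes write $f(u+p^it)-f(u)=G(t)/p^b$, where $G\in\bZ_p[t]$ is non-zero modulo $p$. Here $G(0)=0$, and $b\geq1$ by minimality. If $b\geq2$, the integral of $e(G/p^b)$ over $t+p^{b-1}\bZ_p$ vanishes unless $p\mid G'(t)$. As $G'$ is non-zero modulo $p$, the integral over $\bZ_p$ has modulus at most $D/p$. If $b=1$, it has modulus at most $Dp^{-1/2}$ by Weil's bound.

If $b\geq2$ on all these classes, then $|\mu(f)|\leq D^2p^{-j}$ and we again take $(g,r)=(1,p^j)$. Otherwise $pf$ is flat on a class modulo $p^i$ and $|\mu(f)|\leq D^2p^{-i-1/2}$, so we take $(g,r)=(p,p^i)$.
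\end{proof}

For $m\in B$ and integers $n$ and $s\geq1$, define the subgroup
$$T(m,n,s)=\{w\in\bT^d\mid m\cdot A(x)w\text{ is flat on }n+s\bZ\}.$$
It is the annihilator of the vectors $s^jv_j(n)$ for $j\geq1$, where $v_j(n)=A^{(j)}(n)^{\top}m/j!\in\bZ^d$. Recall that $P=dD-d(d-1)/2$.

\begin{lemma}\label{lem: order}
For each $m\in B$ there is a positive integer $c_m\ll L$ such that $|T(m,n,s)|$ divides $c_ms^P$ for all $n$ and $s$.
\end{lemma}

\begin{proof}
By \eqref{HF}, the entries of $m^\top(A(x)-A(0))$ are linearly independent over $\bQ$. Their span has a basis of polynomials with distinct degrees $1\leq j_1<\dots<j_d\leq D$. Passing to this basis makes the matrix $(v_{j_1}(n),\dots,v_{j_d}(n))$ triangular, with the leading coefficients on the diagonal. So the absolute value $c_m$ of $\det(v_{j_1}(n),\dots,v_{j_d}(n))$ is non-zero and independent of $n$. Taking $n=0$ gives $c_m\ll L$. The order of $T(m,n,s)$ is the index of the lattice generated by the $s^jv_j(n)$. This divides $c_ms^{j_1+\dots+j_d}$, and $j_1+\dots+j_d\leq P$.
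\end{proof}

\begin{prop}\label{prop: cover}
Let $Y$ be a finite bad set, and let $n$ and $s\geq1$ be integers. Then $Y$ is covered by $\lesssim L^7$ cosets of groups $T(m,n',sr)$, where $m\in B$, $n'\equiv n\pmod s$ and $1\leq r\lesssim L^4$ may vary with the coset. The bounds are uniform in $Y$, $n$ and $s$.
\end{prop}

\begin{proof}
Put $f_{m,w}(t)=m\cdot A(n+st)w$ and $\lambda=1/(18N^2)$. Let $Z\subset Y$ be maximal such that $|\mu(f_{m,z-z'})|<\lambda$ for all $m\in B$ and all distinct $z,z'\in Z$. Averaging \eqref{moment} for $Z$ along $n+s\bZ$ gives $|Z|^2\leq9N^2(|Z|+\lambda|Z|^2)$, so $|Z|\leq18N^2$.

By maximality, for each $y\in Y$ there are $z\in Z$ and $m\in B$ with $|\mu(f_{m,y-z})|\geq\lambda$; if $y\in Z$ we take $z=y$. Let $(g,r,u)$ be given by Lemma~\ref{lem: inverse}, so that $gr^2\lesssim N^4$. Then $f_{m,y-z}$ is flat on $u+gr\bZ$, which means that $y\in z+T(m,n+su,sgr)$. There are $O(R\log R)$ triples $(g,r,u)$ with $gr^2\leq R$ and $0\leq u<r$. Hence there are $\lesssim N^2\cdot N\cdot N^4$ possibilities for $(z,m,g,r,u)$.
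\end{proof}

\subsection{Small algebraic integers in general position}

We next construct the points at which the progressions will be centred.

\begin{lemma}\label{lem: field}
Let $\rho\lesssim L^5$ be a positive integer. There is an algebraic integer $\theta$ of degree $d$, with all conjugates of modulus $\lesssim1$, and a ring embedding $\iota_p:\bZ[\theta]\to\bZ_p$ for each prime $p\mid\rho$. For non-zero $\beta\in\bZ[\theta]$ we have
\begin{equation}\label{Liouville}
\sum_{p\mid\rho}\operatorname{ord}_p(\iota_p\beta)\log p\leq\log|\Nm\beta|.
\end{equation}
\end{lemma}

\begin{proof}
The group $\bQ_p^\times/(\bQ_p^\times)^d$ has order at most $d^3$. So among the first $d^{3\omega(\rho)}+1$ primes there are two, $\ell\neq\ell'$, with the same image in this group for all $p\mid\rho$. The integer $a=\ell(\ell')^{d-1}\lesssim1$ is then a $d$-th power in each of these $\bZ_p$, and $x^d-a$ is Eisenstein at $\ell$. Take $\theta=a^{1/d}$.

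The ring homomorphism $\bZ[\theta]\to\prod_{p\mid\rho}\bZ_p/(\iota_p\beta)$ is onto by the Chinese remainder theorem, and it kills $\beta$. Since $\beta\bZ[\theta]$ has index $|\Nm\beta|$, we obtain \eqref{Liouville}.
\end{proof}

\begin{lemma}\label{lem: elimination}
Let $g_1,\dots,g_d\in\bC[m_1,\dots,m_d,x]$ be homogeneous of degree $l\leq d$ in $m$ and of degree at most $dD$ in $x$. There is a non-zero $\Phi\in\bC[x_1,\dots,x_d]$ of degree $O(1)$ with the following property. If $m\in\bC^d$ is such that each $g_i(m,\cdot)$ is a non-zero polynomial with a root $z_i$, then $\Phi(z_1,\dots,z_d)=0$.
\end{lemma}

\begin{proof}
It suffices to treat those $m$ for which the $g_i(m,\cdot)$ have prescribed degrees $D_i\in[1,dD]$, since we can multiply the resulting polynomials. Delete from $g_i$ the terms of degree greater than $D_i$ in $x$, and let $q_i(m)$ be the coefficient of $x^{D_i}$.

For integers $0\leq a<R$, division with remainder gives $q_i^Rx^a\equiv G_{i,a}\pmod{g_i}$, where $G_{i,a}(m,x)$ is a polynomial, homogeneous of degree $lR$ in $m$ and of degree less than $D_i$ in $x$. The $R^d$ products $\prod_iG_{i,a_i}(m,x_i)$ lie in a vector space of dimension at most $(dD)^d(dlR+1)^{d-1}$. So for some $R=O(1)$ they satisfy a non-trivial linear relation. Let $\Phi$ be the corresponding combination of the monomials $\prod_ix_i^{a_i}$. For $m$ and $z_i$ as above we get $\Phi(z_1,\dots,z_d)\prod_iq_i(m)^R=0$, and each $q_i(m)$ is non-zero.
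\end{proof}

Let $F=\bQ(\theta)$. For a positive integer $J$ let
$$\Theta_J=\{t_0+t_1\theta+\dots+t_{d-1}\theta^{d-1}\mid t_i\in\{1,\dots,J\}\}.$$
In the next lemma the exceptional set serves all $m$ at once. This is the reason for working in a field of degree $d$.

\begin{lemma}\label{lem: generic}
There is a positive integer $C_0=C_0(d,D)$ with the following property. Let $V\subset F^d$ be an $F$-subspace and let $1\leq l\leq d-\dim V$. For all but at most $C_0J^{d-1}$ elements $\alpha\in\Theta_J$, the vectors
$$A'(\alpha)^\top m,\ \dots,\ A^{(l)}(\alpha)^\top m$$
are linearly independent modulo $V$ for every $m\in\bZ^d\setminus\{0\}$.
\end{lemma}

\begin{proof}
Choose linearly independent $w_1,\dots,w_l\in F^d$ with $w_i\cdot V=0$, and let
$$g(m,x)=\det\big(m\cdot A^{(j)}(x)w_i\big)_{1\leq i,j\leq l}.$$
The required independence holds whenever $g(m,\alpha)\neq0$. Let $m\in\bZ^d\setminus\{0\}$. By \eqref{HF} the entries of $m^\top A'(x)$ are linearly independent over $\bQ$, hence over $F$. So $g(m,\cdot)$ is the Wronskian of linearly independent polynomials, and it is non-zero.

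Let $\tau_1,\dots,\tau_d$ be the embeddings of $F$ in $\bC$, and let $g_i$ be obtained by applying $\tau_i$ to the coefficients of $g$. Take $\Phi$ from Lemma~\ref{lem: elimination}. Each $\tau_i$ fixes integer vectors, so every exceptional $\alpha$ satisfies $\Phi(\tau_1\alpha,\dots,\tau_d\alpha)=0$. The linear map $(t_0,\dots,t_{d-1})\mapsto(\tau_1\alpha,\dots,\tau_d\alpha)$ is given by an invertible Vandermonde matrix. Thus the $t_i$ satisfy a non-trivial polynomial equation of degree $\deg\Phi$, which has at most $J^{d-1}\deg\Phi$ solutions in $\{1,\dots,J\}^d$.
\end{proof}

\subsection{Passing to a smaller subgroup}

The following proposition is the main step. The implied constants in its conclusion may depend on $X$, on $E$, and on the constants in its hypotheses.

\begin{prop}\label{prop: shrink}
Let $X\geq1$, let $E$ be a positive integer and put $h=\lceil d/E\rceil$. Let $K\leq\bT^d$ be a finite subgroup with $|K|\lesssim L^{Xd}$ and $\rad|K|\lesssim L^5$, and let $Y\subset K$ be bad. Then there are a subgroup $K'\leq K$ and a bad set $Y'\subset K'$ such that
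$$|Y|\lesssim L^{7h}|Y'|\qquad\text{and}\qquad|K'|\lesssim L^{d\sqrt{30EX}}.$$
\end{prop}

\begin{proof}
We may assume that $Y$ is non-empty. Let $\rho=\rad|K|$. Throughout the proof $p$ runs over the primes dividing $\rho$, and $o(1)$ refers to $L\to\infty$. Write $|K|=\prod p^{\kappa_p}$ and put
$$a_p=\Big\lceil\frac{6\kappa_p}{Xd}\Big\rceil,\qquad s=\prod_pp^{a_p}\leq\rho\,|K|^{6/(Xd)}\lesssim L^{11}.$$
Take $\theta$ and $\iota_p$ from Lemma~\ref{lem: field}. Write $d=l_1+\dots+l_h$ with $1\leq l_i\leq E$. For $m_1,\dots,m_h\in B$, let $\Delta_{m_1,\dots,m_h}\in\bZ[x_1,\dots,x_h]$ be the determinant with the $d$ columns
$$A^{(j)}(x_i)^\top m_i\qquad(1\leq i\leq h,\ 1\leq j\leq l_i).$$

\textit{Step 1: choosing the cosets.} For each $\alpha\in\bZ[\theta]$ choose an integer $n(\alpha)$ congruent to $\iota_p\alpha$ modulo $p^{a_p}$ for every $p$. Apply Proposition~\ref{prop: cover} to $n(\alpha)$ and $s$. If $r_0$ is the largest divisor of $r$ composed of primes dividing $\rho$, then $K\cap T(m,n',sr)\subset T(m,n',sr_0)$, because $r/r_0$ is prime to $|K|$. So we may assume that all the $r$ in these coverings lie in one set $\cR$ of integers $\lesssim L^4$ composed of primes dividing $\rho$. The number of such integers up to $R$ is at most $R^\delta\prod_p(1-p^{-\delta})^{-1}$ for every $\delta>0$, whence $|\cR|\lesssim1$.

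For each $\alpha$ and each $y\in Y$, fix a coset in the covering for $\alpha$ that contains $y$. Denote by $m(\alpha,y)$ and $r(\alpha,y)$ its parameters $m$ and $r$. Let $J=2C_0|\cR|\lesssim1$. Call $(\alpha_1,\dots,\alpha_h)\in\Theta_J^h$ \textit{good for $y$} if the $r(\alpha_i,y)$ are all equal and
$$\Delta_{m(\alpha_1,y),\dots,m(\alpha_h,y)}(\alpha_1,\dots,\alpha_h)\neq0.$$
For a given $y$, some value of $r(\alpha,y)$ is taken by at least $J^d/|\cR|$ elements $\alpha\in\Theta_J$. Choose $\alpha_1,\dots,\alpha_h$ successively among these. At stage $i$, avoid the exceptional set of Lemma~\ref{lem: generic}, where $l=l_i$ and $V$ is the span of the columns already determined. At least $J^d/(2|\cR|)$ choices remain at each stage. So a proportion at least $(2|\cR|)^{-h}$ of all tuples is good for $y$.

By averaging, some tuple $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_h)$ is good for at least $(2|\cR|)^{-h}|Y|$ points of $Y$. Sort these points according to the $h$ cosets, with their parameters, assigned to them. The largest class $Y_0$ satisfies $|Y|\lesssim L^{7h}|Y_0|$ and lies in a coset of a group
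$$K'=K\cap\bigcap_{i=1}^hT(m_i,n_i,S).$$
Here $S=sr\lesssim L^{15}$ with $r\in\cR$, we have $n_i\equiv n(\alpha_i)\pmod s$, and $\Delta=\Delta_{m_1,\dots,m_h}$ satisfies $\Delta(\boldsymbol\alpha)\neq0$. Let $Y'$ be a translate of $Y_0$ contained in $K'$.

\textit{Step 2: a divisibility relation.} For $w\in K'$ the polynomial $m_i\cdot A(n_i+St)w$ is constant in $t$. Differentiating formally, we see that for $j\geq1$ every coefficient vector of $S^jA^{(j)}(n_i+St)^\top m_i$ lies in the annihilator of $K'$. This annihilator is a sublattice of $\bZ^d$ of index $|K'|$, so the determinant of any $d$ of its vectors is divisible by $|K'|$. By multilinearity, $|K'|$ divides every coefficient of
$$S^\sigma\Delta(n_1+St_1,\dots,n_h+St_h),\qquad\text{where }\sigma=\sum_i\frac{l_i(l_i+1)}2\leq dE.$$
Write $|K'|=\prod p^{\kappa_p'}$ and $S=\prod p^{b_p}$, so that $b_p\geq a_p\geq1$. Expand $\Delta(n_1+x_1,\dots,n_h+x_h)=\sum_\gamma u_\gamma x^\gamma$ over multi-indices $\gamma$, with $u_\gamma\in\bZ$. We have shown that
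$$\operatorname{ord}_p(u_\gamma)+(|\gamma|+\sigma)b_p\geq\kappa_p'\qquad\text{for all }p\text{ and }\gamma.$$

\textit{Step 3: moving to the algebraic point.} We now use the three circles argument. Multiply the last inequality by $a_p/b_p\leq1$. Since $\operatorname{ord}_p(u_\gamma)\geq0$, we obtain
$$\operatorname{ord}_p(u_\gamma)+|\gamma|a_p\geq\frac{a_p}{b_p}\kappa_p'-\sigma a_p.$$
We have $\iota_p\alpha_i-n_i\in p^{a_p}\bZ_p$ for all $i$, so the right-hand side is a lower bound for $\operatorname{ord}_p(\iota_p\Delta(\boldsymbol\alpha))$. On the other hand, all conjugates of the $\alpha_i$ have modulus $\lesssim1$. Hence each conjugate of $\Delta(\boldsymbol\alpha)$ has modulus $\lesssim(HM)^d=L$, and $|\Nm\Delta(\boldsymbol\alpha)|\lesssim L^d$. By \eqref{Liouville},
$$\sum_p\frac{a_p}{b_p}\kappa_p'\log p\leq(d+o(1))\log L+\sigma\log s\leq(12dE+o(1))\log L.$$
Finally, $\kappa_p'\leq\kappa_p\leq Xda_p/6$, so Cauchy--Schwarz gives
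\begin{align*}
(\log|K'|)^2&\leq\Big(\sum_pb_p\log p\Big)\Big(\sum_p\frac{(\kappa_p')^2}{b_p}\log p\Big)\\
&\leq\Big(15\cdot\frac{Xd}6\cdot12dE+o(1)\Big)(\log L)^2=(30EXd^2+o(1))(\log L)^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm: main}]
Let $Y$ be a finite bad set. Apply Proposition~\ref{prop: cover} with $n=0$ and $s=1$, take the most popular coset and translate. This gives a bad subset $Y_1$ of a group $K_1=T(m,n',r)$, with $|Y|\lesssim L^7|Y_1|$. By Lemma~\ref{lem: order}, $\rho=\rad|K_1|\leq c_mr\lesssim L^5$. All later groups are subgroups of $K_1$, so they inherit this bound on the radical.

We next make the exponent in the order of the group independent of $D$. The entries of $A(x)-A(0)$ generate a lattice in $\bZ[x]$ of rank $\nu\leq d^2$. As the generators have coefficients bounded by $H$, this lattice has a basis $f_1,\dots,f_\nu$ with coefficients $O(H)$. The Wronskian $W=\det(f_i^{(j)})_{1\leq i,j\leq\nu}$ of $f_1',\dots,f_\nu'$ is non-zero and has degree at most $\nu D$. So some integer $0\leq n_0\leq\nu D$ satisfies $0<|W(n_0)|\ll H^{d^2}\leq L^d$.

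Apply Proposition~\ref{prop: cover} to $Y_1$ with $n=n_0$ and $s=\rho|W(n_0)|$. As before we obtain a bad set $Y_2$, with $|Y_1|\lesssim L^7|Y_2|$, inside a group
$$K_2=K_1\cap T(m',n_1,S),\qquad n_1\equiv n_0\pmod s,\qquad S\lesssim L^{d+9}.$$
Let $w\in K_2$ and write $m'\cdot(A(x)-A(0))w=\sum_i\beta_if_i(x)$ with $\beta_i\in\bT$. Flatness gives $S^j\sum_i\beta_if_i^{(j)}(n_1)=0$ for $1\leq j\leq\nu$. Multiplying by the adjugate matrix, we get $S^\nu W(n_1)\beta_i=0$ for all $i$. Thus $S^\nu W(n_1)w\in T(m',0,1)$, and so $c_{m'}S^\nu W(n_1)w=0$ by Lemma~\ref{lem: order}. The quotient $W(n_1)/W(n_0)$ is an integer congruent to $1$ modulo $\rho$, hence prime to $|K_2|$. Therefore $K_2$ is killed by
$$c_{m'}S^\nu|W(n_0)|\lesssim L^{1+d^2(d+9)+d}\leq L^{12d^3}.$$
Since $12d^3\leq60\cdot2^d$ for all $d\geq1$, we have $|K_2|\lesssim L^{Xd}$ with $X=60\cdot2^d$.

Now apply Proposition~\ref{prop: shrink} $d$ times, with $E=2^t$ for $t=d-1,\dots,1,0$. The application with $E=2^t$ replaces $X=60\cdot2^{t+1}$ by $\sqrt{30EX}=60\cdot2^t$. We end with a bad set inside a group of order $\lesssim L^{60d}$. As $\sum_{t=0}^{d-1}\lceil d/2^t\rceil\leq3d$, it follows that
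$$|Y|\lesssim L^{14}\cdot L^{21d}\cdot L^{60d}\leq L^{95d}.$$
Hence $|Y|\ll L^{100d}\ll(H/\epsilon)^{100d^2}$.
\end{proof}

\section{Small degrees and the circle}

\begin{proof}[Proof of Theorem~\ref{thm: small}(1)]
Let $Y$ be a finite bad set, $f_{m,w}(t)=m\cdot A(t)w$ and $\lambda=1/(18N^2)$. Average \eqref{moment} over $n$. The terms with $|\mu(f_{m,y-y'})|<\lambda$ contribute at most $|Y|^2/2$, so
$$|Y|\leq18N\sum_{m\in B}\ \sum_{w:\ |\mu(f_{m,w})|\geq\lambda}|\mu(f_{m,w})|.$$
To each $w$ in the inner sum, Lemma~\ref{lem: inverse} attaches a triple $(g,r,u)$ with $gr^2\lesssim N^4$, $gw\in T(m,u,r)$ and $|\mu(f_{m,w})|\lesssim(gr^2)^{-1/2}$. By Lemma~\ref{lem: order}, each triple arises from $O(g^dLr^P)$ points $w$. There are $r$ values of $u$, and so
$$|Y|\lesssim N^2L\sum_{gr^2\lesssim N^4}g^{d-1/2}r^P\lesssim LN^{4d+4}\sum_{r\lesssim N^2}r^{P-2d-1}\lesssim LN^{4+2\max(P,2d)}.$$
It remains to insert $N\ll\epsilon^{-d}$ and $L\ll H^d\epsilon^{-d}$.
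\end{proof}

On the circle the critical points of the phase do not depend on $m$ or $w$, so they can simply be avoided.

\begin{proof}[Proof of Theorem~\ref{thm: small}(2)]
Here $A$ is a non-constant polynomial, and constants may depend on $A$ and $\delta$. Fix $n_0\in\bZ$ with $A'(n_0)\neq0$. For a prime $p$ let $c=\operatorname{ord}_pA'(n_0)$. If $c=0$ and $p>2D$, let $\Omega_p=\{x\in\bZ_p\mid p\nmid A'(x)\}$, which has measure at least $1/2$. For the finitely many other primes let $\Omega_p=n_0+p^{c+1}\bZ_p$.

By Hensel's lemma, $A$ maps each class modulo $p^{c+1}$ in $\Omega_p$ onto a class modulo $p^{2c+1}$, preserving normalized Haar measure. So the average of $e(A(x)w)$ over $\Omega_p$ vanishes if $w$ has order $p^b$ with $b>2c+1$. If $c=0$, $p>2D$ and $b=1$, it has modulus at most $4Dp^{-1/2}$ by Weil's bound.

Let $Y$ be a bad set with $k$ elements. Let $\Omega$ be the periodic set of integers that lie in $\Omega_p$ for every prime $p$ dividing the order of a torsion point of $Y-Y$. Let $m\in B$ and $w\in Y-Y$. If $w$ is irrational, the average of $e(mA(n)w)$ over $n\in\Omega$ is zero by Weyl's theorem. If $w$ has order $q$, it is $O(q^{-1/2+\delta}\gcd(m,q))$ by the Chinese remainder theorem. Since $\sum_{m\in B}\gcd(m,q)\ll Mq^\delta$, averaging \eqref{moment} over $\Omega$ gives
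$$k^2\ll M^2\sum_{q\geq1}h_qq^{-1/2+2\delta},$$
where $h_q$ counts the pairs in $Y^2$ whose difference has order $q$. Alon and Peres \cite[Proposition 1.3]{AP} proved that $\sum_{q\leq Q}h_q\ll_\delta(kQ)^{1+\delta}$ for every $k$-element subset of $\bT$ and every $Q\geq1$. Use this on dyadic ranges of $q\leq k$, and use $\sum_qh_q\leq k^2$ for $q>k$. We get $k^2\ll M^2k^{3/2+O(\delta)}$. As $\delta$ is arbitrarily small, the claim follows.
\end{proof}

\section{Applications to unipotently generated groups}

We place a polynomial matrix inside $\Gamma$ by the construction of \cite{BF}, adapted to irreducibility over $\bQ$. Its degree no longer affects the exponent.

\begin{prop}\label{prop: curve}
Let $d>1$, and let $\Gamma\leq\operatorname{SL}_d(\bZ)$ be generated by unipotents and irreducible on $\bQ^d$. Then some $A(x)\in M_{d\times d}(\bZ[x])$ satisfies \eqref{HF} and has $A(n)\in\Gamma$ for all $n\in\bZ$.
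\end{prop}

\begin{proof}
Let $U$ be the $\bQ$-span of the matrices $\gamma-I$ with $\gamma\in\Gamma$. It is invariant under left multiplication by $\Gamma$. For $w\in\bZ^d\setminus\{0\}$ the invariant subspace $Uw$ is non-zero, since otherwise $\bQ w$ would be an invariant line. Hence $Uw=\bQ^d$.

Choose finitely many $\gamma_j\in\Gamma$ such that the $\gamma_j-I$ span $U$. Write each as a product of unipotents in $\Gamma$, and list all the factors in order as $u_1,\dots,u_l$. The matrix $Q(x_1,\dots,x_l)=u_1^{x_1}\cdots u_l^{x_l}$ has rational polynomial entries and constant term $I$. Its values at integer points lie in $\Gamma$ and include every $\gamma_j$. So its non-constant coefficient matrices span $U$.

For a large integer $R$, the substitution $x_i=(bx)^{R^{i-1}}$ keeps the monomials of $Q$ distinct, and a suitable positive integer $b$ clears all denominators. The resulting matrix $A(x)$ has integer coefficients, and its non-constant coefficient matrices still span $U$. If $v\cdot(A(x)-A(0))w=0$ with $w\neq0$, then $v\cdot Uw=0$, and so $v=0$.
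\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: groups}]
If $\Gamma$ preserves a proper non-zero subspace of $\bQ^d$, the corresponding subtorus is an infinite $\epsilon$-bad set for small $\epsilon$. Otherwise Proposition~\ref{prop: curve} and Theorem~\ref{thm: main} give $k_\Gamma(\epsilon)\leq k_A(\epsilon)\ll_\Gamma\epsilon^{-100d^2}$.

For the last assertion, identify $\bZ^d$ with the integer binary forms of degree $d-1$, and let $\Gamma$ be the image of $\operatorname{SL}_2(\bZ)$ acting by substitution. This group is generated by two unipotents. It is irreducible because $\operatorname{SL}_2(\bZ)$ is Zariski dense in $\operatorname{SL}_2$. Its action on points of order $q$ factors through $\operatorname{SL}_2(\bZ/q\bZ)$, which has at most $q^3$ elements. Lemma~\ref{lem: lower} with $t=3$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} N. Alon and Y. Peres, \textit{Uniform dilations}, Geom. Funct. Anal. 2 (1992), 1--28.
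\bibitem{BMV} J. T. Barton, H. L. Montgomery and J. D. Vaaler, \textit{Note on a Diophantine inequality in several variables}, Proc. Amer. Math. Soc. 129 (2001), 337--345.
\bibitem{BP} D. Berend and Y. Peres, \textit{Asymptotically dense dilations of sets on the circle}, J. London Math. Soc. 47 (1993), 1--17.
\bibitem{BF} K. Bulinski and A. Fish, \textit{Glasner property for unipotently generated group actions on tori}, arXiv:2103.08912.
\bibitem{BF2} K. Bulinski and A. Fish, \textit{Glasner property for linear group actions and their products}, arXiv:2210.16973.
\bibitem{Dong} C. Dong, \textit{On density of infinite subsets I}, arXiv:1709.05591.
\bibitem{FS} A. Fish and S. Sanadhya, \textit{Criterion for Glasner property and IC-rigidity for actions on homogeneous space}, arXiv:2611.20816.
\bibitem{Glasner} S. Glasner, \textit{Almost periodic sets and measures on the torus}, Israel J. Math. 32 (1979), 161--172.
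\bibitem{KL} M. Kelly and T. H. L\^e, \textit{Uniform dilations in higher dimensions}, J. London Math. Soc. 88 (2013), 925--940.
\bibitem{LV} J. H. Loxton and R. C. Vaughan, \textit{The estimation of complete exponential sums}, Canad. Math. Bull. 28 (1985), 440--454.
\bibitem{Raj} A. Rajchert, \textit{On the Glasner property of linear maps with prime entries on tori}, arXiv:2306.07700.
\bibitem{Shp} I. E. Shparlinski, \textit{On the Glasner property for matrices with polynomial entries}, arXiv:2111.05644.
\bibitem{Wright} J. Wright, \textit{The H and J functionals in the theory of complete exponential sums}, arXiv:2012.08211.
\end{thebibliography}

\end{document}
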